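\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,shuffle,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ttw}{\widetilde{t}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Li}{Li}

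\begin{document}

\title[Integral bases of multiple $t$ values]{On integral bases of multiple $t$ values,\\ and the singular regularisation parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every convergent multiple $t$ value is a linear combination, with odd denominators, of the elements of a modified Saha basis. We then determine exactly the shuffle and stuffle regularisations for which Charlton's basis $t^\mot(\{1,2\}^\times)$ is a basis over $\Zt$. For these, every alternating MZV is also a combination of the basis elements with odd denominators. Finally, we prove that the singular regularisation parameters are pairwise distinct and dense in $2\Z_2$, and we compute the dimension of the span of the stuffle-regularised $t^\mot(\{1,2\}^\times)$ for every parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

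For an index $\kk=(k_1,\dots,k_d)$ of positive integers, and signs $\epsilon_i=\pm1$, the \emph{alternating multiple zeta value} (MZV) and Hoffman's \emph{multiple $t$ value} (MtV) \cite{Ho} are
\[
\zeta(\boldsymbol\epsilon;\kk)=\sum_{0<n_1<\dots<n_d}\frac{\epsilon_1^{n_1}\cdots\epsilon_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}},\qquad
t(\kk)=\sum_{0<n_1<\dots<n_d}\frac1{(2n_1-1)^{k_1}\cdots(2n_d-1)^{k_d}}.
\]
They have \emph{depth} $d$ and \emph{weight} $|\kk|=k_1+\dots+k_d$. The MtV is \emph{convergent} if $k_d\ge2$ or $d=0$. For each $\lambda\in\Q$ there is a stuffle regularisation $t^{\ast,\lambda}$ and a shuffle regularisation $t^{\shuffle,\lambda}$, both defined on all indices, in which $t(1)=\lambda\log(2)$. We write $\{k\}^n$ for $n$ copies of $k$, and $\{1,2\}^\times$ for the set of words in 1 and 2. The Fibonacci numbers are $F_1=F_2=1$, $F_3=2,\dots$.

Charlton \cite{Ch}, building on Brown \cite{Br} and Murakami \cite{Mu}, proved two independence theorems for motivic MtV's. The first concerns Saha's conjectural basis \cite{Sa} of the convergent MtV's: its $F_N$ elements $t^\mot(w,2)$ and $t^\mot(w,3)$ of weight $N\ge2$, with $w\in\{1,2\}^\times$, are linearly independent. The second says that the $F_{N+1}$ \emph{one-two elements} $t^\mot(w)$ of weight $N$ are a $\Q$-basis of the motivic alternating MZV's, for the shuffle regularisation with $\lambda=\frac12$, and for the stuffle regularisation with $\nu_2(\lambda)\le0$. Here $\nu_2$ is the 2-adic valuation. Further Hoffman-type $\Q$-bases have since been given by Machida \cite{Ma}.

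These results do not control the denominators which appear when a given value is expanded in the basis. For zeta values such control is now available over $\Zt$, the ring of rationals with odd denominator. Hirose and Sato \cite{HS} obtained it for Deligne's basis of the alternating MZV's, and Hirose \cite{Hi} for Hoffman's basis of the MZV's. Our first main result, in Section~\ref{sec:saha}, is the corresponding theorem for MtV's.

\begin{Thm}[Theorem~\ref{thm:saha} below]\label{thm:A}
For $N\ge2$, the $\Zt$-module generated by the convergent motivic MtV's of weight $N$ has a basis consisting of the $F_N$ elements of weight $N$ of the forms
\begin{itemize}
\item[i)] $t^\mot(w,2)$, with $w\in\{1,2\}^\times$, and
\item[ii)] $t^\mot(w,3,\{2\}^m)$, with $m\ge0$, and $w\in\{1,2\}^\times$ empty or ending in $1$.
\end{itemize}
\end{Thm}

This is Saha's set, with the final 3 moved to the left of the 2's which precede it. By counting, Saha's own elements also span over $\Q$. Over $\Zt$ the modification is necessary, as is shown by
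\[
t(3,2)=t(2,1,2)+\tfrac52\,t(2,3).
\]

In Section~\ref{sec:hoff} we turn to the one-two elements, and find the exact range in which Charlton's basis theorem holds integrally. The range depends on the type of regularisation.

\begin{Thm}[Theorem~\ref{thm:hoff} and Proposition~\ref{prop:necessary} below]\label{thm:B}
Let $\lambda\in\Q$ and $\bullet\in\{\shuffle,\ast\}$. The motivic elements $t^{\bullet,\lambda}(w)$, $w\in\{1,2\}^\times$, are a basis of the $\Zt$-module generated by all motivic $t^{\bullet,\lambda}(\kk)$ if and only if
\[
\nu_2(\lambda)\le0\ \text{ when }\bullet=\shuffle,\qquad\qquad \nu_2(\lambda)<0\ \text{ when }\bullet=\ast.
\]
In these cases, every convergent alternating MZV of weight $N$ and depth $d$ is a combination of one-two elements with coefficients in $2^{N-d}\Zt$. If $\bullet=\shuffle$ and $\nu_2(\lambda)=0$, the elements $2^{|w|}t^{\shuffle,\lambda}(w)$ are a $\Zt$-basis of the module generated by all the $2^d\zeta^\mot(\boldsymbol\epsilon;\kk)$.
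\end{Thm}

Charlton also observed that the stuffle-regularised one-two elements become linearly dependent at certain \emph{singular} parameters $(\lambda_n)_{n\ge0}=(0,2,\frac{28}{11},\frac{242}{91},\dots)$, all of which come from words with a single 1. In Section~\ref{sec:singular} we determine the 2-adic distribution of these parameters, and the loss of dimension at each one. Let $u_M$ be the number of compositions of $M$ into odd parts, so that $u_M=0$ for $M<0$, $u_0=1$, and $u_M=F_M$ for $M\ge1$.

\begin{Thm}[Theorems~\ref{thm:isometry} and~\ref{thm:dimension} below]\label{thm:C}
We have $\nu_2(\lambda_n-\lambda_m)=\nu_2(2n-2m)$ for all $n\ne m$. In weight $N$, the motivic one-two elements $t^{\ast,\lambda}(w)$ span a space of dimension $F_{N+1}-u_{N-2n-1}$ if $\lambda=\lambda_n$, and of dimension $F_{N+1}$ for every other $\lambda\in\Q$.
\end{Thm}

Section~\ref{sec:reg} deals with the regularisations. In Section~\ref{sec:int} we write MtV's as iterated integrals along a half circle, and find relations among such integrals. These are lifted to the motivic level in Section~\ref{sec:mot}. In Section~\ref{sec:cong} we deduce that most of the integrals vanish modulo 2, after which Nakayama's lemma applies. The strategy of reducing confluence relations modulo 2 is taken from \cite{HS,Hi}, and the idea of letting a singularity move as the square of the endpoint is from \cite{HS}. The main new ingredient is the relation in Proposition~\ref{prop:key}. For real MtV's, the proofs of the spanning statements in Theorems~\ref{thm:A} and~\ref{thm:B} need no motives.

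\section{Regularisations of multiple $t$ values}\label{sec:reg}

Throughout, we put
\[
\ttw(\kk)=2^{|\kk|}t(\kk),\qquad \ell=2\log(2),\qquad \varpi=\ii\pi,\qquad y^{[j]}=y^j/j!.
\]
So $\ttw(\kk)$ is the sum of $s_1^{-k_1}\cdots s_d^{-k_d}$ over $0<s_1<\dots<s_d$ in $\frac12+\Z$. Let $\cZ$ be the $\Zt$-module generated by the non-alternating MZV's, and $\cT$ the one generated by the convergent $\ttw(\kk)$. Both are rings.

The regularisation $t^{\ast,\lambda}$ is the extension of $t$ which satisfies the stuffle product and has $t(1)=\lambda\log(2)$. The regularisation $t^{\shuffle,\lambda}$ is obtained from $t(\kk)=2^{-d}\sum_{\boldsymbol\epsilon}\epsilon_1\cdots\epsilon_d\,\zeta(\boldsymbol\epsilon;\kk)$ by shuffle-regularising with $\zeta(1)=(2\lambda-1)\log(2)$. By \cite[\S2]{Ch}, for convergent $\kk$ they are related by
\begin{equation}\label{eqn:compare}
\sum_{j\ge0}\ttw^{\shuffle,\lambda}(\kk,\{1\}^j)X^j=\exp\Big(\sum_{n\ge2}\frac{\zeta(n)}n(-X)^n\Big)\sum_{j\ge0}\ttw^{\ast,\lambda}(\kk,\{1\}^j)X^j.
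\end{equation}
Write $\cT^{\bullet,\lambda}$ for the $\Zt$-module generated by all $\ttw^{\bullet,\lambda}(\kk)$.

\begin{Lem}\label{lem:reg}
Let $\gamma_j=\ttw^{\bullet,\lambda}(\{1\}^j)$. For convergent $\kk$ we have
\begin{equation}\label{eqn:regtri}
\ttw^{\bullet,\lambda}(\kk,\{1\}^j)\in\ttw(\kk)\gamma_j+\sum_{i<j}\cT\gamma_i,
\end{equation}
and hence $\cT^{\bullet,\lambda}=\sum_j\cT\gamma_j$. If $\bullet=\shuffle$, then $\sum_j\gamma_jX^j$ is $e^{\lambda\ell X}$ times a unit of $\cZ[[X]]$.
\end{Lem}

\begin{proof}
In truncated sums we can write
\[
\prod_{s>s_d}(1+X/s)=\prod_{s}(1+X/s)\cdot\prod_{s\le s_d}(1+X/s)^{-1}.
\]
Expanding the last product introduces only variables $s\le s_d$, so it produces convergent indices with integer coefficients. This gives \eqref{eqn:regtri} as an identity in the stuffle algebra. The shuffle case follows from \eqref{eqn:compare}.

Next, $\sum_j\ttw^{\ast,\lambda}(\{1\}^j)X^j=\exp\big(\lambda\ell X-\sum_{n\ge2}(2^n-1)\zeta(n)(-X)^n/n\big)$. So in the shuffle case
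\[
\sum_j\gamma_jX^j=e^{\lambda\ell X}\exp\Big(-\sum_{n\ge2}\frac{2^n-2}{n}\zeta(n)(-X)^n\Big)=e^{\lambda\ell X}\prod_{m\ge1}\Big(1-\frac{X^2}{(m+X)^2}\Big).
\]
The second equality is again an identity in the stuffle algebra, and the product lies in $1+X\cZ[[X]]$.
\end{proof}

\section{Iterated integrals along a half circle}\label{sec:int}

Let $0<\theta<\frac\pi2$ and $x=e^{2\ii\theta}$. We use the three forms
\[
\la=2\ii\,\dd\theta=\frac{\dd x}x,\qquad
\lb=2\cot\theta\,\dd\theta=\frac{2\,\dd x}{x-1}-\frac{\dd x}x,\qquad
\lc=2\tan\theta\,\dd\theta=\frac{\dd x}x-\frac{2\,\dd x}{x+1}.
\]
For a word $w$ in these letters, of length $|w|$, let $I_w(\varphi)=\int_0^\varphi w$ be the iterated integral, with the first letter nearest to 0. It is shuffle-regularised by $I_\lb=\log\sin^2\varphi$. Accordingly, the \emph{regularised limit} of a function at $0$ is the constant term of its asymptotic polynomial in $\log\sin^2\varphi$. Unless $w$ is a power of $\lb$, we have $I_w=O(\varphi\lvert\log\varphi\rvert^{|w|})$ there. All functions of words are extended linearly.

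\begin{Def}
If $w$ does not end in $\lc$, put $G(w)=I_w(\frac\pi2)$. Call such a word \emph{admissible} if it also does not begin with $\lb$.
\end{Def}

For $k\ge1$ and a letter $y\ne\lb$, we have $G(\lb^k)=0$ and $G(\lb^kyv)=(-1)^kG(y(\lb^k\shuffle v))$. So each $G(w)$ is an integer combination of values on admissible words. We also note that
\begin{equation}\label{eqn:basic}
G(\la^j)=\varpi^{[j]},\qquad G(\lc\lb^{k_1-1}\cdots\lc\lb^{k_d-1})=\zeta(k_1,\dots,k_d),
\end{equation}
the latter by taking $\sin^2\theta$ as the variable. The substitution $\theta\mapsto\frac\pi2-\theta$ shows that, on admissible words, $G$ is invariant under \emph{reflection}: reversing the word and exchanging $\lb$ with $\lc$.

\subsection{Multiple $t$ values}

The following formula is an instance of the translation invariance of iterated beta integrals, due to Hirose and Sato \cite{HSbeta}. We include a direct proof.

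\begin{Prop}\label{prop:t}
Put $\omega(1)=\lc$, and $\omega(k)=-\la\lb^{k-2}\la$ for $k\ge2$. For convergent $\kk$,
\[
\ttw(\kk)=G\big(\omega(k_1)\cdots\omega(k_d)\big).
\]
\end{Prop}

\begin{proof}
Let $y=\sin^2\varphi$. For $e\in\{0,1\}$ and $y<s<1$, put
\[
\rho_e=\frac{\dd s}{|s-e|},\qquad \eta_e=\sqrt{\frac{|y-e|}{s-y}}\,\rho_e,\qquad Y_{e_1\cdots e_n}(y)=\int_y^1\eta_{e_1}\rho_{e_2}\cdots\rho_{e_n}\quad(e_n=0).
\]
The primitive $\int_y^s\eta_e$ vanishes at $s=y$, and depends only on $(s-e)/(y-e)$. Its derivative in $y$ is therefore $-|y-e|^{-1/2}(s-y)^{-1/2}$. Hence
\[
\dd Y_{e_1\cdots e_n}=-\frac{Y_{e_2\cdots e_n}\,\dd y}{\sqrt{|y-e_1|\,|y-e_2|}}\quad(n\ge2),\qquad \dd Y_0=-\frac{\dd y}{\sqrt{y(1-y)}}.
\]
Each $Y$ tends to 0 as $y\to1$, because $e_n=0$. So $Y_{e_1\cdots e_n}$ is the iterated integral from $\varphi$ to $\frac\pi2$ of the word read from the consecutive pairs of $e_1\cdots e_n1$, by the rule $00\mapsto\lb$, $11\mapsto\lc$ and $01,10\mapsto-\ii\la$.

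Take $e_1\cdots e_n=10^{k_1-1}\cdots10^{k_d-1}$, for which this word is $\omega(k_1)\cdots\omega(k_d)$. As $y\to0$, the form $\eta_1$ tends to $\dd s/(\sqrt s(1-s))$, and $Y_{e_1\cdots e_n}$ tends to $\ttw(\kk)$.
\end{proof}

\subsection{Removing the letter $\lc$}

Define two operators on words. Each is the sum of all ways of making one of the listed moves.
\begin{align*}
\partial_\la&:\quad \la\lc\mapsto\lc,\quad \lc\la\mapsto-\lc,\quad \lb\lc\mapsto-\la,\quad \lc\lb\mapsto\la,\quad\text{delete a final }\la;\\
\partial_\lb&:\quad \lb\lc\mapsto\lb+\lc,\quad \lc\lb\mapsto-\lb-\lc,\quad\text{delete an initial }\lc,\quad\text{delete a final }\lb.
\end{align*}
They preserve the span of the admissible words. Indeed, non-admissible terms arise only from an initial $\lc\lb$, or from a final $\lc\la$ or $\lc\lb$, and these cancel in pairs. For a word $v=v_1\cdots v_m$ in $\la,\lb$, let $\partial_v=\partial_{v_1}\circ\dots\circ\partial_{v_m}$. For admissible $u$, let $\varepsilon(u)=0$ if $u$ contains $\la$, and $\varepsilon(u)=2^{|u|}G(u)$ otherwise.

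\begin{Prop}\label{prop:remove}
For admissible $w$ we have $G(w)=\sum_v\varepsilon(\partial_vw)\,G(v)$, summed over all words $v$ in $\la,\lb$.
\end{Prop}

\begin{proof}
Let $J_w(\varphi)$ be the integral of $w$ over $(0,\varphi)$, with $\lc$ replaced by $2\cot(\varphi-\theta)\,\dd\theta$. Then $J_w(\frac\pi2)=G(w)$. Rescaling $\theta$ shows that $J_w(\varphi)\to\varepsilon(w)$ as $\varphi\to0$.

Write the letters of $w$ as $\dd f_1,\dots,\dd f_n$, where each $f_i$ is $2\ii\theta$, $\log\sin^2\theta$ or $-\log\sin^2(\varphi-\theta)$. Let a dot denote $\partial/\partial\varphi$. Then
\begin{align*}
\frac{\dd J_w}{\dd\varphi}={}&-\dot f_1|_{\theta=0}\int\dd f_2\cdots\dd f_n+\frac{\dd(f_n|_{\theta=\varphi})}{\dd\varphi}\int\dd f_1\cdots\dd f_{n-1}\\
&+\sum_{i=1}^{n-1}\int\dd f_1\cdots(\dot f_i\,\dd f_{i+1}-\dot f_{i+1}\,\dd f_i)\cdots\dd f_n.
\end{align*}
(Cut off both ends of the interval first. The divergent terms cancel in the pairs noted above.) Only the letter $\lc$ has $\dot f\ne0$. Using
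\begin{equation}\label{eqn:cot}
\cot\theta\cot(\psi-\theta)=1+\cot\psi\,\big(\cot\theta+\cot(\psi-\theta)\big)
\end{equation}
with $\psi=\varphi$, we obtain $\dd J_w=J_{\partial_\la w}\,\la+J_{\partial_\lb w}\,\lb$. By induction on $|w|$, the functions $J_w$ and $\sum_v\varepsilon(\partial_vw)I_v$ have the same differential. They have the same regularised limit at 0, so they are equal. Now put $\varphi=\frac\pi2$.
\end{proof}

For example, $w=\lc\lb$ gives $\zeta(2)=4\zeta(2)-\pi^2/2$.

\subsection{Deforming the path}

Let $\lf=\la+\lb=2\,\dd x/(x-1)$. For a word $w$ in $\la,\lf$, consider the integrals along the real $x$-axis
\[
Z(w)=\int_1^0w,\qquad Z'(w)=\int_0^1w,\qquad \Li(w)=\int_0^{-1}w.
\]
They are shuffle-regularised so that the divergent integrals of length one vanish. For a word $w$ in $\la,\lb$, let $\overline w$ be its image under $\la\mapsto2\la$, $\lb\mapsto\lb-\lc$.

\begin{Lem}\label{lem:path}
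Let $w$ be a word in $\la,\lf$. Then
\begin{align}
G(w)&=\sum_{w=\lf^kw_1\la^jw_2}(\varpi-\ell)^{[k]}\,Z(w_1)\,\varpi^{[j]}\,\Li(w_2),\label{eqn:half}\\
G(\overline w)&=\sum_{w=\lf^kw_1\la^jw_2}(\varpi-2\ell)^{[k]}\,Z(w_1)\,(2\varpi)^{[j]}\,Z'(w_2)\qquad\text{if $w$ ends in $\la$}.\label{eqn:full}
\end{align}
\end{Lem}

\begin{proof}
Deform the half circle into the segment from 1 to 0, a half turn about 0, and the segment from 0 to $-1$. Path composition gives \eqref{eqn:half}. The first factor is the change of tangential base point at $x=1$, since $I_\lf-2\log(1-x)\to\varpi-\ell$.

The word $\overline w$ is the pullback of $w$ under $x\mapsto x^2$. So $G(\overline w)$ is the integral of $w$ around the whole unit circle, and we deform this in the same way. Here $I_{\overline\lf}-2\log(1-x^2)\to\varpi-2\ell$. The tangent vector at the far end plays no role, as $w$ ends in $\la$.
\end{proof}

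\subsection{A relation for words ending in $\lb\la$}

For words in $\la,\lb$, define recursively
\[
p(\emptyset)=\lb-\lc,\qquad p(v\la)=2\big(p(v)-v\lb\big)\la,\qquad p(v\lb)=p(v)(\lb-\lc)-2v\la\la.
\]
If $v$ contains $\la$, then all coefficients of $p(v)$ are even. We also need the constants
\[
\kappa_j=\int_0^1(2\log s)^{[j]}\frac{2\,\dd s}{2-s}=(-1)^j\Li\big(\lf(2\la-\lf)^j\big),
\]
where the second form comes from $s=2x/(x-1)$. In particular $\kappa_0=\ell$.

\begin{Prop}\label{prop:key}
Let $v=\lb^kv'$ be a word in $\la,\lb$, where $v'$ is empty or begins with $\la$. Then
\[
G(v\lb\la)=G\big(p(v)\la\big)+\frac12\sum_{j=0}^k\kappa_j\,G\big(\overline{\lb^{k-j}v'\la}\big).
\]
\end{Prop}

\begin{proof}
For a word $w$ in $\la,\lb$, and $0<\varphi<\frac\pi2$, let
\[
P_w(\varphi)=I_{w\lb}(\varphi)+\int_0^\varphi I_w(\theta)\,2\cot(2\varphi-\theta)\,\dd\theta.
\]
Directly, $P_\emptyset=\log\sin^2(2\varphi)=\ell+I_{\lb-\lc}$. For nonempty $w$, we differentiate and integrate by parts. The terms at $\theta=\varphi$ cancel, leaving
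\[
\frac{\dd P_w}{\dd\varphi}=\int_0^\varphi4\cot(2\varphi-\theta)\,\dd I_w(\theta),
\]
where the integral is regularised at 0 if $w$ is a power of $\lb$. Apply \eqref{eqn:cot} with $\psi=2\varphi$, and note that $4\cot(2\varphi)\,\dd\varphi=\lb-\lc$. This gives
\[
\dd P_{u\la}=2(P_u-I_{u\lb})\,\la,\qquad \dd P_{u\lb}=P_u\,(\lb-\lc)-2I_{u\la}\,\la.
\]
If $w$ contains $\la$, then $P_w\to0$ as $\varphi\to0$. If $w=\lb^j$, the substitution $\theta=\varphi s$ shows that the regularised limit is $\kappa_j$. By induction on the length,
\[
P_w=I_{p(w)}+\sum_{j=0}^k\kappa_j\,I_{\overline{\lb^{k-j}w'}}\qquad\text{for $w=\lb^kw'$, with $w'$ not beginning with $\lb$}.
\]
Now take $w=v\la$, and let $\varphi\to\frac\pi2$. Then $\cot(2\varphi-\theta)\to-\cot\theta$, while $|\cot(2\varphi-\theta)|\le\cot\theta$ for $0<\theta<\varphi$. As $w$ contains $\la$, the function $I_w(\theta)\cot\theta$ is integrable. So $P_w\to0$ by dominated convergence. Substituting $p(v\la)=2(p(v)-v\lb)\la$ and dividing by 2 gives the claim.
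\end{proof}

\begin{Eg}
We have $p(\la)=-2\lc\la$. So the case $v=\la$ reads $G(\la\lb\la)=-2G(\lc\la\la)+\ell\varpi^2$, that is, $\ttw(3)+2\,\ttw(1,2)=2\pi^2\log(2)$.
\end{Eg}

\section{Motivic framework, and lift of the identities}\label{sec:mot}

Let $\cH=\bigoplus_N\cH_N$ be the algebra of motivic alternating MZV's; see \cite[\S4]{Ch}. Deligne \cite{De} proved that $\dim\cH_N=F_{N+1}$. The motivic versions of $G(w)$ lie in $\cH\oplus\varpi\cH$, and we call the two components the \emph{real} and \emph{imaginary} parts. The map $x\mapsto1/x$ takes the half circle to its conjugate, changes the sign of $\la$, and fixes $\lb$ and $\lc$. Hence $G(w)$ is real if $w$ has an even number of letters $\la$, and imaginary otherwise.

Motivic iterated integrals satisfy the shuffle product, path composition and algebraic changes of variable. This covers \eqref{eqn:basic}, reflection and Lemma~\ref{lem:path}. Motivic alternating MZV's satisfy the regularised double shuffle relations \cite{Go}, which covers Section~\ref{sec:reg}. For the remaining identities we use the following result.

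\begin{Thm}[Hirose--Sato {\cite[Part 2]{HS}}]\label{thm:confluence}
Confluence relations are motivic. That is, let $p_0,\dots,p_{n+1}\in\Q[z]$, and consider the iterated integral of $\frac{\dd x}{x-p_1}\cdots\frac{\dd x}{x-p_n}$ from $p_0$ to $p_{n+1}$. By repeated differentiation, expand it in iterated integrals in $z$ based at $z_0\in\Q$, with regularised limits at $z_0$ as the constants of integration. Then take the regularised limit as $z\to z_1\in\Q$. The resulting relation holds for motivic iterated integrals.
\end{Thm}

Propositions~\ref{prop:t}, \ref{prop:remove} and~\ref{prop:key} were obtained in this way, with $z=e^{2\ii\varphi}$ moving between $1$ and $-1$, and with the following data.
\begin{center}
\begin{tabular}{c|c|c|c}
Proposition&variable&endpoints&singularities\\\hline
\ref{prop:t}&$2e^{\ii\varphi}\sqrt{s-y}$&$0,\ z+1$&$\pm(z+1),\ \pm(z-1)$\\
\ref{prop:remove}&$x$&$1,\ z$&$0,\ 1,\ z$\\
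\ref{prop:key}&$x$&$1,\ z$&$0,\ 1,\ z^2$
\end{tabular}
\end{center}
Each limit was found by the usual rules: substitute into a convergent word, or rescale the path to $[0,1]$ and discard the words in which a singularity goes to infinity. So the three propositions hold motivically.

From now on all values are motivic, and we omit the superscript $\mot$. All our modules are graded by weight, and finitely generated in each weight, so Nakayama's lemma applies to them. The next theorem is needed only for the statements about alternating MZV's.

\begin{Thm}[Hirose--Sato {\cite[\S\S1.2--1.3]{HS}}]\label{thm:HS}
For each convergent alternating MZV of depth $d$, the element $2^d\zeta(\boldsymbol\epsilon;\kk)$ is a $\Zt$-linear combination of elements $\Li(\lf\la^{m_1-1}\cdots\lf\la^{m_r-1})=(-2)^r\zeta(1,\dots,1,-1;m_1,\dots,m_r)$.
\end{Thm}

\section{Congruences modulo 2}\label{sec:cong}

\begin{Def}
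Let $\cG$ be the $\Zt$-module generated by the $G(w)$, and $\cG^+$ its real part. Let $\cE$ be the $\Zt$-module generated by the $\Li(w)$, for words $w$ in $\la,\lf$. Finally, let $\cR=\sum_j\cG^+\ell^{[j]}$.
\end{Def}

These are rings, by the shuffle product, and $\cG$ contains the real and imaginary parts of its elements. We have $\cZ,\cT\subseteq\cG^+$, by \eqref{eqn:basic} and Proposition~\ref{prop:t}. The elements $\kappa_j$ and $\ell^{[j]}=\Li(\lf^j)$ lie in $\cE$. If $w$ is nonempty, then $Z(w),Z'(w)\in2\cZ$. Indeed they vanish on powers of $\la$, and each letter $\lf$ supplies a factor 2.

\begin{Lem}\label{lem:lattices}
\begin{itemize}
\item[i)] We have $\cE\subseteq\cR$ and $\varpi\cE\subseteq\cG$.
\item[ii)] Let $w=\lb^mw'$, where $w'$ is a word in $\la,\lb$ which begins and ends with $\la$. Then $G(\overline w)\in4\cE\cG$ if $|w'|\ge2$, and $G(\overline w)\in4\varpi\cE\cG$ if $|w'|\ge3$.
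\end{itemize}
\end{Lem}

\begin{proof}
i) Solve \eqref{eqn:half} for the term $\Li(w)$. By induction on $|w|$, it lies in $\sum_j\cG\ell^{[j]}$. Being real, it lies in $\cR$.

Next, the imaginary part of $G(\la w)$ is the sum of the terms with $j$ odd in \eqref{eqn:half}, and $k=0$ throughout. One such term is $\varpi\Li(w)$. The others have the form $j^{-1}Z(w_1)\varpi^{[j-1]}\cdot\varpi\Li(w_2)$, with $|w_2|<|w|$. By induction, $\varpi\Li(w)\in\cG$.

ii) Substitute $\lb=\lf-\la$ and apply \eqref{eqn:full}. The prefix $\lf^k$ must come from $\lb^m$. So $G(\overline w)$ is an $\cE\cG$-linear combination of sums
\[
\sum_{u=w_1\la^jw_2}Z(w_1)\,(2\varpi)^{[j]}\,Z'(w_2),\qquad\text{where } n=|u|\ge|w'|.
\]
The terms with $j=0$ add up to zero, by path composition. For $j\ge1$ we have
\[
(2\varpi)^{[j]}=\tfrac{2^j}{j}\,\varpi\cdot\varpi^{[j-1]}\in2\varpi\cG.
\]
So a term with $1\le j<n$ lies in $4\varpi\cG$, because $w_1$ or $w_2$ is nonempty. The only other possible term is $(2\varpi)^{[n]}$. It lies in $4\cG$ if $n\ge2$, and in $4\varpi\cG$ if $n\ge3$.
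\end{proof}

\begin{Lem}\label{lem:ba}
Let $v$ be a word in $\la,\lb$ which contains $\la$. Then $G(v\lb\la)\in2\cE\cG$. If $v$ is not of the form $\lb^k\la$, then $G(v\lb\la)\in2\cG$.
\end{Lem}

\begin{proof}
In Proposition~\ref{prop:key}, the first term lies in $2\cG$, as $p(v)$ has even coefficients. By Lemma~\ref{lem:lattices}, the rest lies in $2\cE\cG$, and it lies in $2\varpi\cE\cG\subseteq2\cG$ when $|v'|\ge2$.
\end{proof}

The shuffle product carries this from the end of a word to any position.

\begin{Prop}\label{prop:vanish}
Let $w=\la^{i_0}\lb\la^{i_1}\cdots\lb\la^{i_d}$ with $i_0\ge1$, and suppose that $i_j$ is odd for some $j\ge1$. Then $G(w)\in2\cE\cG$. If moreover $j\ge2$ or $i_0\ge2$, then $G(w)\in2\cG$.
\end{Prop}

\begin{proof}
Let $u,v$ be words in $\la,\lb$, with $u$ beginning with $\la$. Path composition gives $\int_\theta^{\pi/2}v=\sum_{v=v_1v_2}(-1)^{|v_1|}I_{v_1^{\mathrm{rev}}}(\theta)\,G(v_2)$, where $v_1^{\mathrm{rev}}$ is the reversed word. Therefore
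\begin{align*}
G\big(u\lb(\la\shuffle v)\big)&=\int_0^{\pi/2}I_u(\theta)\Big(\int_\theta^{\pi/2}v\Big)\Big(\int_\theta^{\pi/2}\la\Big)\,\lb\\
&=\sum_{v=v_1v_2}(-1)^{|v_1|}\,G\big((u\shuffle v_1^{\mathrm{rev}})\lb\la\big)\,G(v_2).
\end{align*}
By Lemma~\ref{lem:ba}, this lies in $2\cE\cG$. If $|u|\ge2$, then each word of $u\shuffle v_1^{\mathrm{rev}}$ has an $\la$ before its last letter, and so the sum lies in $2\cG$.

Let $w'$ be obtained from $w$ by lowering $i_j$ by one. For $1\le m\le d$, let $S_m$ be the sum of all ways of inserting an $\la$ into $w'$ somewhere after its $m$-th $\lb$. Put $S_{d+1}=0$. For $m\le d$, the sum $S_m$ has the form $u\lb(\la\shuffle v)$, and $|u|\ge2$ if $m\ge2$ or $i_0\ge2$. Since $S_j-S_{j+1}=i_j\,w$ and $i_j$ is odd, both claims follow.
\end{proof}

\section{An integral version of Saha's basis}\label{sec:saha}

Let $\cT_0\subseteq\cT$ be the $\Zt$-module generated by $1$ and the elements $\ttw(w,2)$, $w\in\{1,2\}^\times$.

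\begin{Thm}\label{thm:saha}
We have $\cT=\cG^+$ and $\cT\subseteq\cT_0+2\cR$. For $N\ge2$, the elements listed in Theorem~\ref{thm:A}, multiplied by $2^N$, are a $\Zt$-basis of the weight $N$ part of $\cT$.
\end{Thm}

\begin{proof}
Weights 0 and 1 are trivial, so fix a weight $N\ge2$. Let $\mathcal S\subseteq\cG^+$ be the $\Zt$-span of the proposed basis.

\smallskip
\emph{Generators of $\cG^+$.} In Proposition~\ref{prop:remove}, the terms with $|v|<|w|$ lie in $2\cG$. So for admissible $w$,
\begin{equation}\label{eqn:mod2}
G(w)\equiv\sum_{|v|=|w|}(\partial_vw)\,G(v)\pmod{2\cG},
\end{equation}
where the $\partial_vw$ are integers. Only words $v$ beginning with $\la$ occur, because $\la$ is the only admissible word of length one, and $\partial_\lb\la=0$. Take real parts and apply Proposition~\ref{prop:vanish}. We find that $\cG^+$ is generated modulo $2\cG^+$, and hence generated, by the $G(v)$ with
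\[
v\in\la\la\{\la\la,\lb\}^\times\qquad\text{or}\qquad v\in\la\lb\la\{\la\la,\lb\}^\times.
\]
By reflection and Proposition~\ref{prop:t}, the generators of the first kind are the $\pm\ttw(w,2)$. By Proposition~\ref{prop:vanish}, those of the second kind lie in the real part of $2\cE\cG$, which is contained in $2\cR$. This proves $\cG^+\subseteq\cT_0+2\cR$.

\smallskip
\emph{Generators of the second kind.} For $q=(q_0,\dots,q_k)\in\Z_{\ge0}^{k+1}$, put
\begin{align*}
V(q)&=\la\lb\la^{2q_k+1}\cdot\lb\la^{2q_{k-1}}\cdots\lb\la^{2q_0},\\
X(q)&=\la^{2q_0}\lc\cdots\la^{2q_{k-1}}\lc\cdot\la\lb\la^{2q_k+1}.
\end{align*}
The $V(q)$ are exactly the words of the second kind, and
\[
G(X(q))=\pm\ttw(\{2\}^{q_0},1,\dots,\{2\}^{q_{k-1}},1,3,\{2\}^{q_k})\in\mathcal S.
\]
We apply \eqref{eqn:mod2} to $X(q)$. Consider the number of letters other than $\la$. It is lowered by one by $\partial_\lb$, and by two by the moves $\lb\lc\mapsto-\la$ and $\lc\lb\mapsto\la$. It is preserved by the remaining part $\partial_\la^0$ of $\partial_\la$. So only words $v$ with at most $k+1$ letters $\lb$ occur. For those with exactly $k+1$, we may replace $\partial_\la$ by $\partial_\la^0$.

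Suppose $k\ge1$. On a word $\la^{i_0}\lc\cdots\lc\la^{i_k}\lb\la^{i_{k+1}}$, we have $\partial_\la^0=\delta_0-\delta_k+\delta_{k+1}$. Here $\delta_j$ lowers $i_j$ by one, and gives 0 if $i_j=0$. The $\delta_j$ commute, and $\delta_k^2X(q)=0$. Hence, modulo 2,
\begin{align*}
(\partial_\la^0)^2X(q)&\equiv X(q_0-1,q_1,\dots,q_k)+X(q_0,\dots,q_{k-1},q_k-1),\\
\partial_\lb X(q)&=\begin{cases}X(q_1,\dots,q_k)&\text{if }q_0=0,\\0&\text{otherwise,}\end{cases}
\end{align*}
where terms with a negative entry are zero. For $k=0$, we have $X(q)=V(q)$ and $\partial_{V(q)}X(q)=1$.

Now let $q'$ have the same length and sum as $q$. The operator $\partial_{V(q')}$ applies $\partial_\la^{2q_0'}$ first, then $\partial_\lb$, then $\partial_\la^{2q_1'}$, and so on. So $\partial_{V(q')}X(q)$ is even unless $q_i'\ge q_i$ for all $i<k$, and it is odd for $q'=q$. In particular, it is even unless $q'=q$ or $q_k'<q_k$. By induction on $k$, and then on $q_k$, we obtain $G(V(q))\in\mathcal S+2\cG^+$.

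\smallskip
\emph{Conclusion.} Nakayama's lemma gives $\mathcal S=\cG^+$ in weight $N$, and so both are equal to $\cT$. There are $F_{N-1}$ generators of type i) and $F_{N-2}$ of type ii), with $F_0=0$. The rank is at least $F_N$, since Saha's elements are independent \cite[Theorem 1.2]{Ch}. So our generators are a basis.
\end{proof}

\section{The one-two elements as an integral basis}\label{sec:hoff}

By Theorem~\ref{thm:saha}, we have $\cZ\subseteq\cT$ and $\cR=\sum_j\cT\ell^{[j]}$. Lemma~\ref{lem:reg} then gives
\begin{equation}\label{eqn:Tsh}
\cT^{\shuffle,\lambda}=\sum_j\cT\,(\lambda\ell)^{[j]}.
\end{equation}
In particular $\cT^{\shuffle,\lambda}$ is a ring. So is $\cT^{\ast,\lambda}$, by the stuffle product. Also, $\varpi\cdot\varpi\cE\subseteq\cG^+$ by Lemma~\ref{lem:lattices}, whence
\begin{equation}\label{eqn:pi2}
\pi^2\ell^{[j]}\in\cT\qquad(j\ge0).
\end{equation}

\begin{Prop}\label{prop:R}
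The ring $\cR$ is the $\Zt$-module generated by the convergent $2^d\zeta(\boldsymbol\epsilon;\kk)$, where $d$ is the depth.
\end{Prop}

\begin{proof}
That module is $\cE$, by Theorem~\ref{thm:HS}, and we know that $\cE\subseteq\cR$. Conversely, it contains each $\ell^{[j]}$ and each $Z(w)$. For $j\ge1$ it contains $2\zeta(-1;2j)=(2^{2j}-2)B_{2j}\,\varpi^{[2j]}$, whose coefficient is a 2-adic unit by the von Staudt--Clausen theorem. So the real part of \eqref{eqn:half} lies in $\cE$. As $\cG^+$ is generated by words in $\la,\lb$, we get $\cR\subseteq\cE$.
\end{proof}

\begin{Thm}\label{thm:hoff}
Suppose that $\bullet=\shuffle$ and $\nu_2(\lambda)\le0$, or that $\bullet=\ast$ and $\nu_2(\lambda)<0$. Then the $\ttw^{\bullet,\lambda}(w)$, $w\in\{1,2\}^\times$, are a $\Zt$-basis of $\cT^{\bullet,\lambda}$. Moreover $\cR\subseteq\cT^{\bullet,\lambda}$, with equality if $\bullet=\shuffle$ and $\nu_2(\lambda)=0$.
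\end{Thm}

\begin{proof}
In the shuffle case, the claims about $\cR$ follow from \eqref{eqn:Tsh}. In the stuffle case, $\ell^{[j]}=\gamma_1^j/(\lambda^jj!)$ and $\nu_2(\lambda^jj!)\le0$, so again $\cR\subseteq\cT^{\ast,\lambda}$. Theorem~\ref{thm:saha} now gives
\[
\cT\gamma_j\subseteq\cT_0\gamma_j+2\cT^{\bullet,\lambda}.
\]
Let $\mathcal S$ be the $\Zt$-span of the one-two elements $\ttw^{\bullet,\lambda}(w)$. By \eqref{eqn:regtri}, $\cT_0\gamma_j\subseteq\mathcal S+\sum_{i<j}\cT\gamma_i$. Induction on $j$ shows that $\cT\gamma_j\subseteq\mathcal S+2\cT^{\bullet,\lambda}$. Hence $\mathcal S=\cT^{\bullet,\lambda}$, by Nakayama's lemma. In weight $N$ there are $F_{N+1}$ generators, and by Proposition~\ref{prop:R} they span $\cH_N$. So they are independent.
\end{proof}

Together with Proposition~\ref{prop:R}, this proves Theorem~\ref{thm:B}, apart from the necessity of the conditions on $\lambda$. For that we first study the singular parameters.

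\subsection{Singular regularisation parameters}\label{sec:singular}

Charlton's evaluation \cite[Theorems 1.1 and 6.1]{Ch} states that, in either regularisation,
\begin{equation}\label{eqn:level1}
\ttw^{\bullet,\lambda}(\{2\}^i,1,\{2\}^{n-i})=M^n_{i,0}\,\ell\,\ttw(\{2\}^n)+\sum_{r=1}^nM^n_{i,r}\cdot2(-1)^r\zeta(2r+1)\,\ttw(\{2\}^{n-r}).
\end{equation}
Here $\ttw(\{2\}^n)=\pi^{[2n]}$, and
\[
M^n_{i,0}=\delta_{i=0}+(\lambda-1)\delta_{i=n},\qquad M^n_{i,r}=(1-4^{-r})\binom{2r}{2i}+\binom{2r}{2n-2i}\quad(r\ge1).
\]

\begin{Lem}\label{lem:xi}
The equations $\sum_{i=0}^n\xi_iM^n_{i,r}=0$, $1\le r\le n$, have a one-dimensional space of solutions. It is spanned by a vector in $\Zt^{n+1}$ with $\xi_0=1$ and $\xi_n$ a unit.
\end{Lem}

\begin{proof}
Let $E_{2i}$ be the Euler numbers, given by $1/\cosh z=\sum_iE_{2i}z^{[2i]}$. They are odd integers. Fix $\xi_0=1$, and introduce new unknowns $y_1,\dots,y_n$ by $4^ry_r=\sum_i\binom{2r}{2i}\xi_i$. Inverting this, we have
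\begin{equation}\label{eqn:xi}
\xi_i=E_{2i}+\sum_{r\ge1}e_r(i)\,y_r,\qquad e_r(i)=4^r\binom{2i}{2r}E_{2i-2r},
\end{equation}
with $e_r(i)=0$ for $r>i$. The equations become
\begin{equation}\label{eqn:y}
(1-4^r)\,y_r=\sum_{j=0}^r\binom{2r}{2j}\xi_{n-j}\qquad(1\le r\le n).
\end{equation}
This is an integral linear system for the $y_r$, whose matrix is the identity modulo 4. It has a unique solution, which lies in $\Zt^n$. Finally, $\xi_n\equiv E_{2n}\pmod 4$.
\end{proof}

Define $\lambda_n=1-1/\xi_n$. By \eqref{eqn:level1},
\begin{equation}\label{eqn:singular}
\sum_{i=0}^n\xi_i\,\ttw^{\bullet,\lambda}(\{2\}^i,1,\{2\}^{n-i})=\xi_n(\lambda-\lambda_n)\,\ell\,\pi^{[2n]}.
\end{equation}
So $\lambda_n$ is Charlton's singular parameter of weight $2n+1$.

\begin{Thm}\label{thm:isometry}
For $n\ge0$ and $h\ge1$, we have $\nu_2(\lambda_{n+h}-\lambda_n)=\nu_2(2h)$. In particular, the $\lambda_n$ are pairwise distinct and dense in $2\Z_2$, and $\nu_2(\lambda_n)=\nu_2(2n)$.
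\end{Thm}

\begin{proof}
Stern's congruence \cite{St} says that $\nu_2(E_{2i+2h}-E_{2i})=\nu_2(2h)$ for all $i\ge0$. We also have
\[
\binom{2i+2h}{2r}-\binom{2i}{2r}=\sum_{j=1}^{2r}\frac{2h}j\binom{2h-1}{j-1}\binom{2i}{2r-j},
\]
and $4^r/j\in2\Zt$ for $1\le j\le2r$. Together these give $e_r(i+h)\equiv e_r(i)\pmod{4h\Zt}$.

Let $\xi,y$ be the solution for $n$, and $\xi',y'$ the solution for $n+h$. For $0\le i\le n$, equation \eqref{eqn:xi} yields
\begin{equation}\label{eqn:diff}
\xi'_{i+h}-\xi_i\equiv E_{2i+2h}-E_{2i}+\sum_{r=1}^ne_r(i)(y_r'-y_r)\pmod{4h\Zt}.
\end{equation}
Subtract the two versions of \eqref{eqn:y}, for $r\le n$, and insert \eqref{eqn:diff}. Modulo $2h\Zt$, the differences $y_r'-y_r$ then satisfy a homogeneous system whose matrix is the identity modulo 4. So they lie in $2h\Zt$.

The case $i=n$ of \eqref{eqn:diff} now gives $\nu_2(\xi'_{n+h}-\xi_n)=\nu_2(2h)$. As $\xi_n$ and $\xi'_{n+h}$ are units, the first claim follows. For the others, note that $\lambda_0=0$, and that the $\lambda_n/2$ with $n<2^k$ represent all classes modulo $2^k$.
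\end{proof}

To compute dimensions, we recall the form of the motivic derivations $D_{2r+1}$ on one-two elements. Let $d_r\colon\cH_N\to\cH_{N-2r-1}$ be $D_{2r+1}$, followed by a linear form on its left tensor factor. We choose these forms so that $d_0(\ell)=1$, and $d_r(2(-1)^r\zeta(2r+1))=1$ for $r\ge1$. Let $W_{m,p}$ be the $\Q$-vector space on the words with $m$ twos and $p$ ones, and let $W=\bigoplus W_{m,p}$. The following facts are proved in \cite[\S8]{Ch}.
\begin{itemize}
\item[(a)] The map $d_r$ lifts along $\ttw^{\ast,\lambda}\colon W\to\cH$ to an operator on $W$ which lowers the number of ones. Let $\bar d_r\colon W_{m,p}\to W_{m-r,p-1}$ be the part which lowers it by exactly one.
\item[(b)] The operator $\bar d_0$ deletes an initial 1 with coefficient $1$, or a final 1 with coefficient $\lambda-1$. For $r\ge1$, the operator $\bar d_r$ deletes an initial subword $(\{2\}^i,1,\{2\}^{r-i})$, or replaces a subword $(\{2\}^i,1,\{2\}^{r+1-i})$ by $2$, with coefficients depending only on the subword. No move increases the number of trailing 1's.
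\item[(c)] The map $(\bar d_r)_{r}$ is injective on the span of the words in $W_{m,p}$ with fewer than $p-1$ trailing 1's. (These words give the diagonal blocks which are invertible for all $\lambda$.)
\item[(d)] The map $(d_r)_r\colon\cH_N\to\bigoplus_r\cH_{N-2r-1}$ is surjective. (For $\lambda=1$, all the blocks are invertible and $W\cong\cH$.)
\end{itemize}

\begin{Thm}\label{thm:dimension}
The span of the $\ttw^{\ast,\lambda}(w)$, $w\in\{1,2\}^\times$, of weight $N$ has codimension $u_{N-2n-1}$ in $\cH_N$ if $\lambda=\lambda_n$. For all other $\lambda\in\Q$ it is $\cH_N$.
\end{Thm}

\begin{proof}
Let $K$ be the kernel of $\ttw^{\ast,\lambda}\colon W\to\cH$. The codimension $c_N$ in question is the dimension of $K$ in weight $N$. Let $K_{m,p}\subseteq W_{m,p}$ be the graded pieces of $K$ for the filtration by the number of ones. Then
\[
c_N=\sum_{2m+p=N}\dim K_{m,p},\qquad K_{m,0}=0,\qquad \bar d_rK_{m,p}\subseteq K_{m-r,p-1}.
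\]

For $p\ge1$ and $x\in W_{m,p}$, let $x_i$ be the coefficient of $(\{2\}^i,1,\{2\}^{m-i},\{1\}^{p-1})$ in $x$. We claim that
\begin{equation}\label{eqn:block}
\text{the coefficient of $(\{2\}^{m-r},\{1\}^{p-1})$ in $\bar d_rx$ is }\sum_ix_iM^m_{i,r}.
\end{equation}
For $p=1$, this follows from \eqref{eqn:level1}. For $p>1$, the other words of $x$ have too few trailing 1's to contribute. If $r\ge1$, the moves which consume the first 1 are the same as for $p=1$. Any other move leaves a 2 to the right of the first 1, and so does not contribute. If $r=0$, deleting the final 1 contributes only when $i=m$. This proves \eqref{eqn:block}.

By \eqref{eqn:block}, Lemma~\ref{lem:xi} and (c), the map $(\bar d_r)_r$ is injective on $W_{m,p}$ when $p\ge1$ and $\lambda\ne\lambda_m$. If $\lambda$ is not singular, induction on $p$ gives $K=0$.

Now let $\lambda=\lambda_n$. By Theorem~\ref{thm:isometry}, $\lambda\ne\lambda_m$ for all $m\ne n$. So $K_{m,p}=0$ for $m<n$, and
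\begin{equation}\label{eqn:rec}
\dim K_{m,p}\le\sum_{r\ge0}\dim K_{m-r,p-1}\qquad(m>n,\ p\ge1).
\end{equation}

We show by induction on $p$ that an element of $K_{n,p}$ is determined by its coefficient at $(\{2\}^n,\{1\}^p)$. This is clear for $p=0$. Let $p\ge1$ and $x\in K_{n,p}$. For $r\ge1$ we have $\bar d_rx\in K_{n-r,p-1}=0$, so $(x_i)$ is a multiple of $(\xi_i)$. Since $\lambda=\lambda_n$, the coefficient \eqref{eqn:block} then vanishes for $r=0$ as well. Hence $\bar d_0x=0$, by the induction hypothesis. If $x_n=0$, then all $x_i$ vanish, and $x=0$ by (c). This completes the induction.

Thus $\dim K_{n,p}\le1$. With \eqref{eqn:rec}, it follows that $\dim K_{m,p}$ is at most the number of tuples in $\Z_{\ge0}^{p-1}$ with sum $m-n$. Summing over $2m+p=N$ gives $c_N\le u_{N-2n-1}$.

Conversely, the image of $W$ is stable under the $d_r$. So (d) gives $c_N\ge\sum_rc_{N-2r-1}$. As $c_{2n+1}\ge1$ by \eqref{eqn:singular}, we obtain $c_N\ge u_{N-2n-1}$.
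\end{proof}

\subsection{Necessity of the conditions on $\lambda$}

We can now complete the proof of Theorem~\ref{thm:B}.

\begin{Prop}\label{prop:necessary}
The $\ttw^{\bullet,\lambda}(w)$, $w\in\{1,2\}^\times$, are not a $\Zt$-basis of $\cT^{\bullet,\lambda}$ if $\nu_2(\lambda)>0$, or if $\bullet=\ast$ and $\nu_2(\lambda)=0$.
\end{Prop}

\begin{proof}
It is enough to find a combination of these elements which lies in $2\cT^{\bullet,\lambda}$, and has coefficients in $\Zt$ which are not all even. For $\lambda=0$, we have $\ttw^{\bullet,0}(1)=0$.

Suppose $0<\nu_2(\lambda)<\infty$, and let $2n=2^{\nu_2(\lambda)}$. Then $\nu_2(\lambda_n)=\nu_2(\lambda)$ by Theorem~\ref{thm:isometry}, so $\lambda-\lambda_n\in4n\Zt$. By \eqref{eqn:pi2},
\[
2n(2n-1)\,\ell\,\pi^{[2n]}=\pi^2\ell\cdot\ttw(\{2\}^{n-1})\in\cT.
\]
So the combination \eqref{eqn:singular} lies in $2\cT$, although $\xi_0=1$.

Finally, suppose $\bullet=\ast$ and $\nu_2(\lambda)=0$. Put $\tau=\ttw(2)=\pi^2/2$. The stuffle product gives $(\lambda\ell)^2=2\gamma_2+\tau$. Therefore
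\[
\lambda^4\pi^2\ell^{[4]}-\tfrac13(\tau\gamma_2^2+\tau^2\gamma_2)=\tfrac1{12}\tau^3=\tfrac{15}2\,\ttw(2,2,2).
\]
The left hand side lies in the ring $\cT^{\ast,\lambda}$, by \eqref{eqn:pi2}. Hence $\ttw(2,2,2)\in2\cT^{\ast,\lambda}$.
\end{proof}

\begin{Rem}
By Theorem~\ref{thm:isometry}, Charlton's range $\nu_2(\lambda)\le0$ is the largest 2-adically open set of parameters on which the stuffle-regularised one-two elements are a $\Q$-basis. He also conjectured \cite[\S8.2]{Ch} that, as real numbers, the $\lambda_n$ increase to the limit 3. Our arguments show that they are distinct, but do not settle that conjecture.
\end{Rem}

\end{document}
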